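\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{mathpazo}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\aut}{Aut}

\title{On orbit closures of structures with few finite substructures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_n$ count the orbits of a primitive oligomorphic group on sets of size $n$. Simon and Braunfeld showed that either $f_n=1$ for all $n$, or $f_n\geq 2^n/p(n)$ for some polynomial $p$. We give a short proof. We first replace the group by the largest group with the same orbits on finite sets. If the growth is slow, a transposition then rules out definable orders, and a count of types settles the stable case. The same argument gives Simon's reduction to stable structures for growth rates below the golden ratio.
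\end{abstract}

\section{Introduction}

Let $G$ be a group of permutations of a countably infinite set, and write $f_n$ for the number of its orbits on $n$-element subsets. When all these numbers are finite, $G$ is called \emph{oligomorphic}. The closed oligomorphic groups are the automorphism groups of countable $\omega$-categorical structures. Cameron \cite{Cameron} proved that the structures with $f_n=1$ for all $n$ are the five reducts of the dense linear order (DLO). Macpherson \cite{Mac85} showed that every other primitive structure satisfies $f_n\geq c^n/p(n)$ for an absolute constant $c>1$ and some polynomial $p$. He conjectured that $c=2$ works, which would be best possible. His constant was raised by Merola \cite{Merola}, and Simon then obtained the conjectured value outside one case.

\begin{thm}[Simon {\cite[Theorem 1.3]{Simon}}]\label{th:simon}
A primitive $\omega$-categorical structure is bi-definable with one of the five reducts of DLO, or is stable but not $\omega$-stable, or satisfies $f_n\geq 2^n/p(n)$ for some polynomial $p$.
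\end{thm}

Braunfeld \cite{Braunfeld} removed the second alternative, using the work of Baldwin and Shelah \cite{BS} on monadic stability. The purpose of this paper is to give a short proof of the resulting statement, which contains Theorem \ref{th:simon}.

\begin{thm}\label{th:main}
Let $M$ be a primitive $\omega$-categorical structure. Then either $M$ is bi-definable with one of the five reducts of DLO, or $f_n(M)\geq 2^n/p(n)$ for some polynomial $p$ and all $n$.
\end{thm}

Simon's proof interprets a linear order, describes the structure induced on linear and circular orders, and determines how two orders can overlap. The orders are then glued into maximal ones, so that they can be collapsed. The $\omega$-stable case is quoted from \cite{Mac87}, where it rests on the structure theory of $\omega$-categorical $\omega$-stable theories.

We reverse the order of operations. Let $M_*$ be the reduct of $M$ that remembers only the orbits on unordered finite sets. It has the same sequence $(f_n)$, so we may work in $M_*$ from the start. If it is unstable and grows slowly, we find one linearly ordered definable set whose subsets of a given finite size are all conjugate over any finite set outside it. Exchanging two points of this set preserves every orbit on finite sets. It is therefore an automorphism of $M_*$, although it does not preserve the order. This contradiction replaces the entire glueing argument: we never compare two orders, and circular orders do not appear. It remains to treat stable structures, for which the basic rules of forking suffice.

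A few more lines give the second theorem of \cite{Simon}, with an explicit reduct.

\begin{thm}\label{th:golden}
Let $M$ be $\omega$-categorical and let $\gamma$ be the golden ratio. If there is no polynomial $p$ with $f_n(M)\geq\gamma^n/p(n)$ for all $n$, then $M_*$ is a stable reduct of $M$ with the same sequence $(f_n)$.
\end{thm}

Several ingredients have earlier sources. The counts of chains and antichains in Section \ref{sec:orders}, and the use of Neumann's lemma in Section \ref{sec:forget}, are adapted from \cite[Lemmas 3.3 and 4.1, Theorem 6.2]{Simon}. The grid in Section \ref{sec:stable} follows an idea of \cite{BS}, which was applied to growth rates in \cite{Braunfeld}; see also \cite{BL}. A count like that of Lemma \ref{lem:types} is used for graph classes in \cite{BDSZ}. The group $\aut(M_*)$ is known as the orbit closure of $\aut(M)$, see \cite{DVS,LM}, and sets whose points can be exchanged in the above way are the monomorphic parts of \cite{PT}. What we add is the use of the orbit closure to avoid the structure theory, together with direct proofs of the few statements that are still needed. For a classification of all structures with growth below $2^n/p(n)$, building on \cite{Simon}, see Bodor \cite{Bodor}.

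Beyond elementary model theory, we quote only the four classical facts stated in the next section.

\section{Preliminaries}

Let $M$ be a countably infinite $\omega$-categorical structure and $G=\aut(M)$. Sets of parameters are finite, and $AB$ stands for $A\cup B$. We write $G_A$ for the pointwise stabilizer of $A$. The expressions \emph{orbit over $A$} and \emph{conjugate over $A$} refer to $G_A$. By the Ryll-Nardzewski theorem, a relation is $A$-definable exactly when it is $G_A$-invariant, and the orbits over $A$ correspond to the types over $A$. Moreover $M$ is saturated. The word \emph{definable} on its own allows parameters. Polynomials are assumed to be positive on $\mathbb N$.

We call $M$ \emph{primitive} if its only $G$-invariant equivalence relations are equality and the universal relation. In that case $G$ is transitive.

The algebraic closure $\acl(A)$ is the union of the finite orbits over $A$, and it is finite. If $X$ is an orbit over $A$, then the sets $[x]=X\cap\acl(Ax)$, for $x\in X$, form a $G_A$-invariant partition of $X$. Indeed they all have the same finite size, and $y\in[x]$ implies $[y]\subseteq[x]$. In particular, $\acl(x)=\{x\}$ for every point $x$ of a primitive structure.

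\begin{fact}[Cameron \cite{Cameron}]\label{fact:cameron}
If $f_n(M)=1$ for all $n$, then $M$ is bi-definable with $(\mathbb Q,<)$, with its betweenness relation, its circular order or its separation relation, or with a pure set.
\end{fact}

\begin{fact}[Neumann \cite{Neumann}]\label{fact:neumann}
Let a group $H$ act on a set, and let $B,C$ be finite subsets. If every point of $B$ has an infinite orbit, then $hB\cap C=\emptyset$ for some $h\in H$.
\end{fact}

\subsection{Counting over parameters}

Following \cite{Simon}, we say that $M$ has \emph{few substructures} if there is no polynomial $p$ with $f_n(M)\geq 2^n/p(n)$ for all $n$.

\begin{lemma}\label{lem:count}
Let $|A|=m$. If $M\setminus A$ has $N$ subsets of size $r$ that are pairwise non-conjugate over $A$, then
\[f_{m+r}\geq N/(m+r)^m.\]
Hence, if $c>1$ and we can take $N\geq c^{r-1}$ for every $r\geq1$, then $f_n\geq c^n/p(n)$ for all $n$, where $p(n)=c^{m+1}(n+1)^m$.
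\end{lemma}
\begin{proof}
Fix a representative of each orbit on sets of size $m+r$. For each of the $N$ sets $X$, choose $g_X\in G$ sending $A\cup X$ to its representative. The representative and the restriction of $g_X$ to $A$ together determine $X$ up to conjugacy over $A$. There are at most $f_{m+r}\,(m+r)^m$ choices for these data.
\end{proof}

\begin{lemma}\label{lem:types}
Suppose that there is a constant $d\geq1$ such that, for all large $k$, there are at least $k^2$ one-types over some set of size at most $dk$. Then $M$ does not have few substructures.
\end{lemma}
\begin{proof}
Let $n$ be large, and put $k=\lfloor n/(3d)\rfloor$ and $\epsilon=1/(10d^2)$. We obtain a set $A$ of size $m\leq n/3$ and $N\geq k^2-m\geq\epsilon n^2$ points outside $A$ with distinct types over $A$. Distinct subsets of these points are non-conjugate over $A$. Taking $r=n-m\geq 2n/3$ in Lemma \ref{lem:count} and using $\binom Nr\geq(N/r)^r$, we get
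\[f_n\geq \binom Nr n^{-m}\geq(\epsilon n)^{2n/3}\,n^{-n/3}=(\epsilon^2n)^{n/3}\geq 2^n.\qedhere\]
\end{proof}

\subsection{The orbit closure}

Let $M_*$ be the reduct of $M$ which has, for every $n$ and every orbit $O$ of $G$ on $n$-element sets, the relation $\{x_1,\ldots,x_n\}\in O$. A permutation $g$ is an automorphism of $M_*$ if and only if $gX$ is $G$-conjugate to $X$ for every finite set $X$. So $\aut(M_*)$ contains $G$ and has the same orbits on finite sets.

It follows that $M_*$ is $\omega$-categorical, that $f_n(M_*)=f_n(M)$, and that $M_*$ is primitive if $M$ is. Call $M$ \emph{orbit closed} if $\aut(M_*)=\aut(M)$. Since $(M_*)_*=M_*$, the structure $M_*$ is always orbit closed.

\subsection{Stability}

Both facts below can be found in \cite[Chapters II and III]{Shelah}.

\begin{fact}\label{fact:op}
If $M$ is unstable, then there is a formula $\phi(x;\bar y)$, with $x$ a single variable, and an indiscernible sequence $(a_i\bar b_i:i<\omega)$ such that $\phi(a_i;\bar b_j)$ holds exactly when $i\leq j$.
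\end{fact}

As $M$ is saturated, the sequence can be taken in $M$.

For stable $M$, we write $X\perp_C Y$ for non-forking independence in a large saturated extension, and we omit $C$ when it is empty. A family of tuples is \emph{independent} if each member is independent from the union of the others. Two tuples have the same \emph{strong type} over $C$ if they are equivalent under every $C$-definable equivalence relation with finitely many classes.

\begin{fact}\label{fact:forking}
In a stable theory, independence is symmetric and invariant under automorphisms, and the following hold.
\begin{enumerate}[(a)]
\item $X\perp_C YZ$ if and only if $X\perp_C Y$ and $X\perp_{CY}Z$. Consequently, two independent families that are independent from each other form an independent family together.
\item Given $C$ and $Y$, every strong type over $C$ has a realization $\bar a$ with $\bar a\perp_C Y$.
\item If $a\perp a$, then $a\in\acl(\emptyset)$.
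\item Two independent families have the same type if corresponding members have the same strong type over $\emptyset$.
\end{enumerate}
\end{fact}

\section{Transitivity of definable orders}\label{sec:orders}

Throughout this section and the next, $M$ has few substructures. All orders are strict. We write $X_{>a}$ for $\{x\in X:x>a\}$, and similarly $X_{<a}$. The \emph{width} of a partial order is the supremum of the sizes of its antichains.

\begin{lemma}\label{lem:cones}
Let $X\subseteq M\setminus A$ be non-empty and $A$-definable, with an $A$-definable partial order that has no maximal element. Then:
\begin{enumerate}[(i)]
\item for some $a\in X$, the set $X_{>a}$ is a single orbit over $Aa$;
\item for some $a\in X$, the set $X_{>a}$ has finite width.
\end{enumerate}
\end{lemma}
\begin{proof}
If either statement fails, we find for every $r\geq1$ a family of $2^{r-1}$ subsets of $X$ of size $r$ that are pairwise non-conjugate over $A$. This contradicts Lemma \ref{lem:count}.

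Suppose that (i) fails. Then every increasing tuple has two extensions by a larger point that are non-conjugate over $A$. By induction there are $2^{r-1}$ increasing $r$-tuples that are pairwise non-conjugate over $A$. An element of $G_A$ that maps one finite chain onto another respects their increasing enumerations, so the underlying sets are non-conjugate too.

Suppose that (ii) fails. For each of the $2^{r-1}$ ways of writing $r=r_1+\cdots+r_k$ with positive terms, choose successively antichains $C_i$ of size $r_i$ and points $a_i\in C_i$ with $C_{i+1}\subseteq X_{>a_i}$. For $j>i$, every point of $C_j$ is above $a_i$, so it is neither equal to nor below a point of $C_i$. Thus $C_i$ is the set of minimal elements of $C_i\cup\cdots\cup C_k$, and the order on $C_1\cup\cdots\cup C_k$ determines $(r_1,\ldots,r_k)$.
\end{proof}

\begin{defi}
A \emph{line over $A$} is an infinite orbit $L\subseteq M$ over $A$, with an $A$-definable partial order for which ``neither $x<y$ nor $y<x$'' is an equivalence relation with finite classes. These classes are the \emph{levels} of $L$.
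\end{defi}

The order of a line comes from a linear order on its set of levels. Since $L$ is an infinite orbit, it is disjoint from $A$, its levels all have the same size, and there is no first or last level. We postpone the proof of the following statement to Section \ref{sec:line}.

\begin{prop}\label{prop:line}
If $M$ is unstable, then it contains a line over some finite set.
\end{prop}

All that we need to know about lines is the effect of one new parameter.

\begin{lemma}\label{lem:split}
Let $L$ be a line over $A$ and let $b\in M$.
\begin{enumerate}[(i)]
\item If $b\in L$, then $L_{<b}$ and $L_{>b}$ are lines over $Ab$.
\item If $b\notin L$, then $L$ is a line over $Ab$.
\end{enumerate}
\end{lemma}
\begin{proof}
We only have to show that these sets are orbits over $Ab$. Since $G_A$ is transitive on $L$, statement (i) is Lemma \ref{lem:cones}(i) applied to the order and to its reverse.

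For (ii), suppose that $L$ is not an orbit over $Ab$. In particular $b\notin A$. By Lemma \ref{lem:cones}(i) over $Ab$, some $L_{>a}$ lies within a single orbit over $Ab$. Let $Z\subseteq L$ be another such orbit. It misses $L_{>a}$, so it is bounded above in $L$.

Let $Y$ be the orbit of $b$ over $A$, which is disjoint from $L$ and from $A$. Put $Z_{gb}=gZ$ for $g\in G_A$; this is well defined because $Z$ is $G_{Ab}$-invariant. Put $Z_x=\{x\}$ for $x\in L$. For $u\in L\cup Y$, let $U(u)\neq\emptyset$ be the set of strict upper bounds of $Z_u$ in $L$. Then
\[u\prec v\iff U(u)\supsetneq U(v)\]
is an $A$-definable partial order on $L\cup Y$.

Given $u$, pick $x\in U(u)$. By transitivity of $G_A$ on $L$, there is $y\in Y$ with $x\in Z_y$. Now $U(y)\subseteq U(x)\subsetneq U(u)$, so $u\prec x$ and $u\prec y$. Every element therefore lies below points of both orbits $L$ and $Y$, contrary to Lemma \ref{lem:cones}(i).
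\end{proof}

\section{Forgetting orders}\label{sec:forget}

We show that primitivity and orbit closure impose opposite conditions on the levels of a line.

\begin{prop}\label{prop:primitive}
If $M$ is primitive, then the levels of every line are singletons.
\end{prop}
\begin{proof}
Let $L$ be a line over $A$, and suppose that a level $C$ has at least two points. Take $x\in C$ and put $B=(A\cup C)\setminus\{x\}$. The group $G_B$ fixes $A$ and a point of $C$, so it preserves $C$, and hence it fixes $x$. As $\acl(x)=\{x\}$, Fact \ref{fact:neumann} gives $h\in G_x$ with $hB\cap C=\emptyset$. Then $G_{hB}$ also fixes $x$.

Now add the points of $hB$ to $A$ one at a time. None of them is in $C$, so by Lemma \ref{lem:split}, $C$ remains a level of a line at every step. Thus $x$ has an infinite orbit over $A\cup hB$, a contradiction.
\end{proof}

\begin{prop}\label{prop:closed}
If $M$ is orbit closed, then the levels of a line are never singletons.
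\end{prop}
\begin{proof}
First note that any two increasing $n$-tuples $\bar x,\bar y$ from a line $L'$ over a set $A'$ are conjugate over $A'$. Indeed, we can move $x_1$ to $y_1$ and then use induction on $n$ in $L'_{>y_1}$, which is a line over $A'y_1$ by Lemma \ref{lem:split}(i).

Suppose now that $L$ is a linearly ordered line over $A$. Let $\tau$ be the permutation of $M$ that exchanges two points of $L$ and fixes everything else. Let $X\subseteq M$ be finite and put $B=X\setminus L=\tau X\setminus L$. By repeated use of Lemma \ref{lem:split}(ii), $L$ is a line over $AB$. The sets $X\cap L$ and $\tau X\cap L$ are chains of the same size, so they are conjugate over $AB$. Hence $X$ and $\tau X$ are conjugate.

This shows that $\tau\in\aut(M_*)=G$. But $\tau$ fixes $A$ and does not preserve the $A$-definable order of $L$.
\end{proof}

\section{Stable structures}\label{sec:stable}

In this section $M$ is stable and has few substructures. We compute in a large saturated extension. This is harmless, since every finite configuration there has a copy in $M$.

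\begin{lemma}\label{lem:dichotomy}
If $\bar a\perp\bar b$ and $c$ is a single point, then $\bar a\perp\bar bc$ or $\bar b\perp\bar ac$.
\end{lemma}
\begin{proof}
Suppose that both fail. Fix $k$ and take an independent family $\bar a_1,\ldots,\bar a_k,\bar b_1,\ldots,\bar b_k$ in which each $\bar a_i$ has the strong type of $\bar a$, and each $\bar b_j$ that of $\bar b$. Let $D$ be its union. By Fact \ref{fact:forking}(d) and (b), for all $i,j$ there is a point $c_{ij}$ such that $\bar a_i\bar b_jc_{ij}$ has the type of $\bar a\bar bc$ and
\[c_{ij}\perp_{\bar a_i\bar b_j}D.\]

Let $\bar e$ be a member of the family and $D'$ the union of the other members. If $\bar e$ is $\bar a_i$ or $\bar b_j$, then $\bar e\not\perp D'c_{ij}$ by our assumption. Otherwise $D'$ contains $\bar a_i\bar b_j$, so $\bar e\perp_{D'}c_{ij}$. Together with $\bar e\perp D'$, this gives $\bar e\perp D'c_{ij}$.

The type of $c_{ij}$ over $D$ therefore determines $i$ and $j$. So there are $k^2$ one-types over a set of size at most $(|\bar a|+|\bar b|)k$, contrary to Lemma \ref{lem:types}.
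\end{proof}

\begin{prop}\label{prop:stable}
If $M$ is primitive, then $f_n(M)=1$ for all $n$.
\end{prop}
\begin{proof}
The relation $a\not\perp b$ on $M$ is invariant and symmetric. It is reflexive because $\acl(\emptyset)=\emptyset$. It is transitive by Lemma \ref{lem:dichotomy}: if $a\not\perp c$ and $b\not\perp c$, then we cannot have $a\perp b$. It is not universal, by Fact \ref{fact:forking}(b). So it is equality, and any two distinct points are independent.

Suppose that $n\geq2$ and that any $n$ distinct points are independent. Write $n+1$ distinct points as $a,\bar b,c$. Then $a\perp\bar b$, so $a\perp\bar bc$ or $\bar b\perp ac$. In either case, each side has at most $n$ points and so is an independent family. Hence the $n+1$ points are independent. By induction, every finite set of points is independent.

By primitivity, all points have the same strong type over $\emptyset$. Fact \ref{fact:forking}(d) now shows that any two $n$-tuples of distinct points are conjugate.
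\end{proof}

\section{Conclusions}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $M$ be primitive with few substructures. Then $M_*$ is primitive, is orbit closed, and has few substructures. By Propositions \ref{prop:primitive} and \ref{prop:closed} it contains no line, so it is stable by Proposition \ref{prop:line}. Proposition \ref{prop:stable} gives $f_n(M)=f_n(M_*)=1$ for all $n$, and Fact \ref{fact:cameron} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:golden}]
The structure $M_*$ is orbit closed and has few substructures. If it is unstable, then by Propositions \ref{prop:line} and \ref{prop:closed} it contains a line over some $A$ whose levels have at least two points. Given $r=r_1+\cdots+r_k$ with all $r_i\in\{1,2\}$, take $r_i$ points from the $i$th of $k$ increasing levels. The resulting sets are pairwise non-conjugate over $A$. Their number satisfies the Fibonacci recurrence and is at least $\gamma^{r-1}$. By Lemma \ref{lem:count}, this contradicts the hypothesis.
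\end{proof}

\section{Producing a line}\label{sec:line}

It remains to prove Proposition \ref{prop:line}, so let $M$ be unstable with few substructures. We use only the preliminaries and Lemma \ref{lem:cones}. The first step is Shelah's classical argument for the strict order property \cite[Theorem II.4.7]{Shelah}, which we include because we need an order on single points.

\begin{lemma}\label{lem:poset}
For some $A$, there is an orbit $P\subseteq M$ over $A$ with an $A$-definable partial order in which two distinct points are comparable.
\end{lemma}
\begin{proof}
Take $\phi$ and $(a_i\bar b_i:i<\omega)$ from Fact \ref{fact:op}. Call $S\subseteq\{1,\ldots,n\}$ a \emph{trace} if there is $\bar b$ such that $\phi(a_i;\bar b)\leftrightarrow i\in S$ for $1\leq i\leq n$. All initial segments are traces. If every subset were a trace for every $n$, then $k$ instances of $\phi$ would separate the points $a_1,\ldots,a_{2^k}$. This would give $2^k$ one-types over at most $k|\bar y|$ parameters, contrary to Lemma \ref{lem:types}.

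So fix $n$ for which some subset $S$ is not a trace, and choose such an $S$ with the least sum of elements. As $S$ is not an initial segment, there is $l\geq1$ with $l\notin S$ and $l+1\in S$. By minimality, $S'=(S\setminus\{l+1\})\cup\{l\}$ is a trace. Put $I=\{1,\ldots,n\}\setminus\{l,l+1\}$ and $A=\{a_i:i\in I\}$, and define
\[W(x)=\{\bar b:\ \phi(x;\bar b),\text{ and }\phi(a_i;\bar b)\leftrightarrow i\in S\text{ for all }i\in I\}.\]
We have $W(a_{l+1})\subseteq W(a_l)$ because $S$ is not a trace, and the inclusion is strict because $S'$ is one. By indiscernibility, $a_l$ and $a_{l+1}$ lie in the same orbit $P$ over $A$. Order $P$ by strict inclusion of the sets $W(x)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:line}]
Let $P$ and $A$ be as in Lemma \ref{lem:poset}. Being an orbit, $P$ has no maximal element, so it is infinite and disjoint from $A$. By Lemma \ref{lem:cones}(ii), it has an infinite definable subset of finite width. Choose such a subset $L$ of least width. After shrinking $L$, we may assume that it is an infinite orbit over some $B\supseteq A$.

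Consider the partition of $L$ into the finite classes $[x]=L\cap\acl(Bx)$. Some point is maximal in its class, so by transitivity every point is. Thus each class is an antichain. Conversely, the points of $L\setminus\{x\}$ incomparable with $x$ form a $Bx$-definable set of smaller width than $L$. This set must be finite, so it is contained in $[x]$. Hence $L$ is a line over $B$, with levels $[x]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} J. T. Baldwin and S. Shelah, Second-order quantifiers and the complexity of theories, \emph{Notre Dame J. Formal Logic} 26 (1985), 229--303.

\bibitem{Bodor} B. Bodor, Structures with not too fast unlabelled growth, arXiv:2507.16985.

\bibitem{BDSZ} \'E. Bonnet, J. Duron, J. Sylvester and V. Zamaraev, Adjacency labeling schemes for small classes, \emph{Proceedings of ITCS} (2025).

\bibitem{Braunfeld} S. Braunfeld, Monadic stability and growth rates of $\omega$-categorical structures, \emph{Proc. London Math. Soc.} 124 (2022), 373--386.

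\bibitem{BL} S. Braunfeld and M. C. Laskowski, Characterizations of monadic NIP, arXiv:2104.12989.

\bibitem{Cameron} P. J. Cameron, Transitivity of permutation groups on unordered sets, \emph{Math. Z.} 148 (1976), 127--139.

\bibitem{DVS} F. Dalla Volta and J. Siemons, On orbit equivalence and permutation groups defined by unordered relations, arXiv:1010.3536.

\bibitem{LM} D. C. Lockett and H. D. Macpherson, Orbit-equivalent infinite permutation groups, arXiv:1207.2649.

\bibitem{Mac85} H. D. Macpherson, Orbits of infinite permutation groups, \emph{Proc. London Math. Soc.} (3) 51 (1985), 246--284.

\bibitem{Mac87} H. D. Macpherson, Infinite permutation groups of rapid growth, \emph{J. London Math. Soc.} (2) 35 (1987), 276--286.

\bibitem{Merola} F. Merola, Orbits on $n$-tuples for infinite permutation groups, \emph{European J. Combin.} 22 (2001), 225--241.

\bibitem{Neumann} P. M. Neumann, The structure of finitary permutation groups, \emph{Arch. Math.} 27 (1976), 3--17.

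\bibitem{PT} M. Pouzet and N. M. Thi\'ery, Some relational structures with polynomial growth and their associated algebras I: Quasi-polynomiality of the profile, \emph{Electron. J. Combin.} 20(2) (2013), P1.

\bibitem{Shelah} S. Shelah, \emph{Classification theory and the number of non-isomorphic models}, 2nd ed., North-Holland, 1990.

\bibitem{Simon} P. Simon, On $\omega$-categorical structures with few finite substructures, arXiv:1810.06531.

\end{thebibliography}

\end{document}
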